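\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Proof}{\noindent\textit{Proof.}\hspace{2mm}}
\newcommand{\Remark}{\noindent\textit{Remark.}\hspace{2mm}}
\newcommand{\qeda}{\hspace{5mm}\hfill$\square$\medskip}
\newcommand{\Gw}{\Omega}
\newcommand{\Gg}{\Gamma}
\newcommand{\prt}{\partial}
\newcommand{\ge}{}
\let\ep\epsilon
\newcommand{\CF}{\mathcal F}
\newcommand{\CN}{\mathcal N}
\newcommand{\CA}{\mathcal A}
\newcommand{\CH}{\mathcal H}
\newcommand{\BBG}{\mathbb G}
\newcommand{\BBK}{\mathbb K}
\newcommand{\BBR}{\mathbb R}
\date{}
\begin{document}
\begin{center}{\bf\Large BOUNDARY VALUE PROBLEMS WITH MEASURES FOR\\[3mm]
SIGN-CHANGING SINGULAR POTENTIALS}
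\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve $-\Delta u+Vu=0$ in a smooth bounded domain, with a measure as boundary data, for locally bounded potentials $V$ of arbitrary sign. The existence theorem of V\'eron and Yarur is extended to all $V$ such that $V_-$ has relative form bound less than $1$ with respect to $-\Delta+V_+$, and it is shown to fail when the bound equals $1$. For coercive operators we obtain two-sided estimates of the mass of the Poisson kernel which are exact to first order in $V$ and take cancellations into account. They lead to solutions with prescribed boundary trace for strongly oscillating potentials.
\end{abstract}

\noindent{\it\footnotesize 2020 Mathematics Subject Classification}. {\scriptsize 35J10; 35J25; 35R06; 31B25.}\\
{\it\footnotesize Key words}. {\scriptsize Schr\"odinger operator; indefinite potential; Poisson kernel; good measures; boundary trace.}
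\tableofcontents

\section{Introduction}

Let $\Gw\subset\BBR^N$, $N\geq2$, be a bounded domain with smooth boundary and let $V\in L^\infty_{loc}(\Gw)$ be real valued. We study the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\Delta u+Vu=0\qquad&\text{in }\Gw\\
\phantom{-\Delta u+V}u=\mu&\text{on }\prt\Gw,
\end{array}\right.
\end{equation}
where $\mu$ is a finite Borel measure. Write $\rho>0$ and $\lambda$ for the first Dirichlet eigenfunction and eigenvalue of $-\Delta$, $K$ for the Poisson kernel, and $\BBK$, $\BBG$ for the Poisson and Green operators. As in \cite{VY}, a {\it weak solution} is a function $u\in L^1(\Gw)$ with $Vu\in L^1_\rho(\Gw)$ such that
\begin{equation}\label{weak}
\int_\Gw(-u\Delta\zeta+Vu\zeta)\,dx=-\int_{\prt\Gw}\frac{\prt\zeta}{\prt{\bf n}}\,d\mu
\end{equation}
whenever $\zeta\in C^1_0(\overline\Gw)$ and $\Delta\zeta\in L^\infty(\Gw)$. Equivalently, $u+\BBG[Vu]=\BBK[\mu]$. If such a $u$ exists, $\mu$ is {\it good for $V$}. We put
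\begin{equation}\label{defI}
dm=\rho^2dx,\qquad \Gg_y(x)=\frac{K(x,y)}{\rho(x)|\nabla\rho(y)|},\qquad I[V](y)=\int_\Gw V\,\Gg_y\,dm\qquad(y\in\prt\Gw),
\end{equation}
and $Z_P=\{y\in\prt\Gw:I[P](y)=\infty\}$ for $P\geq0$.

V\'eron and Yarur \cite{VY} posed problem \eqref{P} for real potentials. Their main theorem concerns $V\geq0$: {\it every positive measure which vanishes on $Z_V$ is good}. Still for $V\geq0$, Ponce and Wilmet \cite{PW} showed that the good positive measures are those which vanish on an exceptional set $Z^*_V\subset Z_V$, and Ancona \cite{An} proved that $Z_V^*=Z_V$ if $\rho^2V$ is bounded. For $V\leq0$, Frazier and Verbitsky \cite{FV1,FV2}, building on \cite{FNV}, found that a positive solution exists if $|V|$ has form bound less than $1$ and $e^{CI[|V|]}$ is $\mu$-integrable, and that the same integrability with a smaller constant is necessary.

Less is known when $V$ changes sign. There are exponential lower bounds for positive solutions \cite{GH,GV}. Small and semismall perturbations preserve the Martin boundary \cite{Pi,Mu}, but these notions require uniform smallness of Green potentials of $|V|$ near $\prt\Gw$. Positive solutions are constructed in \cite{JMV} for coercive form bounded potentials of any sign, without prescribed boundary data. The upper bounds of \cite{FNV,FV2} rest on a quasi-metric inequality for the Green function, which is not available for $-\Delta+V_+$.\smallskip

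Our first aim is to remove the sign condition from the theorem of V\'eron and Yarur. We replace it by the usual condition under which $-\Delta+V$ is defined as a form sum: for some $0\leq\beta<1$ and $\Lambda\geq0$,
\begin{equation}\label{H}
\int_\Gw V_-\varphi^2dx\leq\beta\int_\Gw\big(|\nabla\varphi|^2+V_+\varphi^2\big)dx+\Lambda\int_\Gw\varphi^2dx\qquad\forall\varphi\in C_c^\infty(\Gw).
\end{equation}
Let $\CN$ be the kernel of this operator. It is finite dimensional, and trivial if $\Lambda=0$. In Section 3 we prove the following.\smallskip

\noindent{\it 1- Assume \eqref{H} and $\CN=\{0\}$. A measure $\mu$ is good for $V$ if it is good for $V_+$ (for instance if $|\mu|(Z_{V_+})=0$) and
\begin{equation}\label{expint}
\int_{\prt\Gw}e^{C_1I[V_-]}\,d|\mu|<\infty,\qquad C_1=C_1(\Gw,\beta).
\end{equation}
If $\CN\neq\{0\}$, the same is true under at most $\dim\CN$ linear conditions on $\mu$.\smallskip

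\noindent 2- If \eqref{H} holds, $\CN=\{0\}$ and $\rho^2V$ is bounded, then $\delta_y$ is good if and only if $y\notin Z_{|V|}$.\smallskip

\noindent 3- The first statement is false for $\beta=1$, even if $-\Delta+V>0$ and $I[|V|]$ is continuous.}\smallskip

\noindent The first statement contains the existence theorem of \cite{VY}, which is the case $V_-=0$, and that of \cite{FV2} for smooth domains and locally bounded potentials, which is the case $V_+=0$, $\Lambda=0$. When $V_-$ alone has form bound less than $1$ it can be deduced from these two results by comparison. The new point is that $V_-$ may be arbitrarily large if $V_+$ compensates for it. The second statement extends Ancona's criterion to both signs.\smallskip

Our second aim is to account for cancellations between $V_+$ and $V_-$. Here we assume only that $V$ is {\it coercive}: for some $\kappa\in(0,1]$,
\begin{equation}\label{coer}
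\int_\Gw\big(|\nabla\varphi|^2+V\varphi^2\big)dx\geq\kappa\int_\Gw|\nabla\varphi|^2dx\qquad\forall\varphi\in C_c^\infty(\Gw).
\end{equation}
Set $\omega(W)=\min\{|W|,\rho^2W^2\}$. A {\it decomposition} of $V$ is a vector field $A$ and a function $W$ such that $|A|^2+\omega(W)\in L^1(m)$ and $V=-\rho^{-2}{\rm div}(\rho^2A)+W$ in the sense of distributions. Define
\begin{equation}\label{defQ}
Q[V](y)=\inf_{(A,W)}\int_\Gw\big(|A|^2+\omega(W)\big)\Gg_y\,dm .
\end{equation}
The choice $A=0$ gives the explicit bound $Q[V]\leq I[\min\{|V|,\rho^2V^2\}]$. Fix a smooth concave function $\Psi$ with $\Psi(s)=s$ for $s\leq1$ and $\Psi(s)=3/2$ for $s\geq2$. If $Q[V](y)<\infty$, then
\[
I_t(y)=\int_\Gw V\;t\Psi(\Gg_y/t)\,dm
\]
exists as an improper integral (see Section 2). We extend \eqref{defI} by putting $I[V](y)=\lim_{t\to\infty}I_t(y)$, and we call $y$ {\it a point of convergence} if $Q[V](y)<\infty$ and this limit exists and is finite. Every $y\notin Z_{|V|}$ is such a point. Finally, $u\in C(\Gw)$ has {\it boundary trace} $\mu$ if the measures $u\,dS$ on $\{\rho=\ep\}$ converge weakly to $\mu$ on $\overline\Gw$ as $\ep\to0$. In Sections 4 and 5 we prove, for coercive $V$:\smallskip

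\noindent{\it 4- At each point of convergence $y$ there is a positive solution $K_V(\cdot,y)$ with boundary trace $\delta_y$, and, with constants depending only on $\Gw$ and $\kappa$,
\begin{equation}\label{two}
e^{-I[V](y)+cQ[V](y)}\leq\frac{\int_\Gw K_V(x,y)\rho(x)\,dx}{\int_\Gw K(x,y)\rho(x)\,dx}\leq Ce^{-I[V](y)+CQ[V](y)}.
\end{equation}
5- If $\delta_y$ is good for $|V|$, it is the boundary trace of a positive solution for $V$.}\smallskip

\noindent Without the term $cQ[V]$, the left inequality is an averaged form of the bounds of \cite{GH,GV}. Estimate \eqref{two} shows that the defect in these bounds is of the order of $Q[V]$. It gives sufficient conditions and necessary conditions for general measures (Theorems \ref{t:meas} and \ref{t:nec}). For $V\leq0$ these conditions differ only in the coefficient of $Q[V]$, so the gap between the two constants in \cite{FV2} disappears when $Q[V]$ is bounded (Corollary \ref{c:exact}). For a general $V$ a gap remains. We make no claim of uniqueness when $V_-\neq0$.\smallskip

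The existence results and the upper bound come from one monotonicity formula, Proposition \ref{p:mono}. Its proof applies the IMS localization formula \cite{CFKS} to the range of the solution: large values are controlled by coercivity and bounded values by the decomposition of $V$. Writing a potential as a divergence, and the logarithmic substitution of Section 4, are taken from \cite{MzV,JMV,GV}. The pairing of a conditionally convergent integral with a quadratic one has its model in the Hartman--Wintner theory of ordinary differential equations \cite[Ch.~XI]{Ha}.

\section{A monotonicity formula}

Unless stated otherwise, $c,C$ are positive constants depending only on $\Gw$ and on $\kappa$ or $\beta$. Integrals without a domain are over $\Gw$.

\subs{ection}{}
\noindent{\bf The ground state transform.} Let $\CF=\{f:\rho f\in W_0^{1,2}(\Gw)\}$. For $f\in\CF$,
\begin{equation}\label{hardy}
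q_0(f):=\int|\nabla(\rho f)|^2dx=\int\big(|\nabla f|^2+\lambda f^2\big)dm,\qquad\int f^2dx\leq Cq_0(f),
\end{equation}
the last bound being Hardy's inequality. The cut-off functions $\xi_\ep=\min\{1,(\rho/\ep-1)_+\}$ satisfy $\int|\nabla\xi_\ep|^2dm\leq C\ep$. It follows that $h\xi_\ep\to h$ in $\CF$ for $h\in\CF\cap L^\infty$, and, by truncation, that $\CF$ contains every $f\in W^{1,2}_{loc}(\Gw)$ with $f,\nabla f\in L^2(m)$. For Lipschitz $f$ with compact support in $\Gw$ put $q_V(f)=q_0(f)+\int Vf^2dm$. The same letters denote the associated bilinear forms. Condition \eqref{coer} reads $q_V\geq\kappa q_0$.

Let $\{\Gw_n\}$ be a smooth exhaustion of $\Gw$. If $V$ is coercive and $\varphi\geq0$ is locally bounded, let $f_n=g_{V,n}\varphi\in W_0^{1,2}(\Gw_n)$ solve $q_V(f_n,h)=\int\varphi h\,dm$ for all $h\in W_0^{1,2}(\Gw_n)$, and extend it by $0$. It is Lipschitz and nonnegative, and by the maximum principle it increases with $n$ and decreases with $V$. Its limit is $g_V\varphi=\rho^{-1}\BBG_V[\rho\varphi]$, where $\BBG_V$ is the minimal Green operator of $-\Delta+V$. The operator $g_V$ is symmetric with respect to $m$. If $\varphi$ is bounded, \eqref{hardy} and the identity $q_V(f_n-f_l)=\int\varphi(f_n-f_l)dm$, $n>l$, show that
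\begin{equation}\label{gV}
g_{V,n}\varphi\to g_V\varphi\ \text{ in }\CF,\qquad q_0(g_V\varphi)\leq C\int\rho^2\varphi^2dm .
\end{equation}

If $(A,W)$ is a decomposition of $V_1\in L^\infty_{loc}(\Gw)$ and $h\in\CF\cap L^\infty$, the improper integral
\[
\langle V_1,h\rangle:=\lim_{\ep\to0}\int V_1h\xi_\ep\,dm=\int(A\cdot\nabla h+Wh)\,dm
\]
exists. If $h$ and $\nabla h$ vanish outside a set $B$, then
\begin{equation}\label{pair}
|\langle V_1,h\rangle|\leq C\big(\alpha\,q_0(h)\big)^{1/2}+\alpha\|h\|_\infty,\qquad\alpha=\int_B\big(|A|^2+\omega(W)\big)dm.
\end{equation}
Both facts follow from the Cauchy--Schwarz inequality, with \eqref{hardy} used on the set $\{\rho^2|W|\leq1\}$.\medskip

\noindent{\bf Averages at a boundary point.} Fix $y\in\prt\Gw$ and write $\Gg=\Gg_y$. This function is smooth in $\overline\Gw\setminus\{y\}$. The classical bounds for $K$, boundary Schauder estimates and Green's formula give
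\begin{equation}\label{Gam}
c|x-y|^{-N}\leq\Gg\leq C|x-y|^{-N},\qquad|\nabla\Gg|\leq C|x-y|^{-N-1},\qquad\lambda\int\Gg\,dm=1.
\end{equation}
Flatten $\prt\Gw$ near $y$ by a chart which is bi-Lipschitz uniformly in $y$. Let $B_k\subset\Gw$ correspond to the half ball of radius $r_k=\theta^kr_0$, so that $m(B_k)$ is comparable to $r_k^{N+2}$. Put $t_k=C_0r_k^{-N}$. We choose $C_0$ large and then $\theta\leq1/2$ small, independently of $y$, so that
\[
B_{k+1}\subset\{\Gg\geq2t_k\},\qquad\{\Gg\geq t_k\}\subset B_k .
\]
Define
\[
\Gg_k=t_k\Psi(\Gg/t_k),\qquad\chi_k=\Gg_{k+1}-\Gg_k,\qquad\sigma_k=-\rho^{-1}\Delta(\rho\Gg_k),\qquad s_k=\int\sigma_k\,dm.
\]
Then $\Gg_k\uparrow\Gg$ and $g_0\sigma_k=\Gg_k$. Since $\rho\Gg$ is harmonic,
\[
\sigma_k=-t_k^{-1}\Psi''(\Gg/t_k)|\nabla\Gg|^2+\lambda\big(\Gg_k-\Gg\Psi'(\Gg/t_k)\big),\qquad s_k=\lambda\int\Gg_k\,dm .
\]
Thus $\sigma_k$ and $\chi_k$ are nonnegative and vanish outside $B_k$, and
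\begin{equation}\label{chi}
\begin{gathered}
\sigma_k\leq Cr_k^{-N-2},\qquad1-Cr_k^2\leq s_k\leq1,\\
\chi_k\leq Cr_k^{-N},\qquad|\nabla\sqrt{\chi_k}|^2\leq Cr_k^{-N-2},\qquad\chi_k\geq t_k/2\ \text{ in }B_{k+1}.
\end{gathered}
\end{equation}
For the bound on $\nabla\sqrt{\chi_k}$, write $\chi_k=\phi(\Gg)$ and use the inequality $\phi'^2\leq2\|\phi''\|_\infty\phi$, valid for $\phi\geq0$ on $\BBR$. We take $r_0\leq1$ so small that $s_k\geq1/2$. For $0\leq f\in\CF$ set
\[
S_k(f)=\int f^2\sigma_k\,dm,\qquad D_k(f)=r_k^{-N}\int_{B_k}|\nabla f|^2dm,\qquad E_k=S_k+c_0D_k,
\]
where $c_0=\kappa C_0\theta^N/4$. With this choice $\frac\kappa2\int|\nabla f|^2\chi_k\,dm\geq c_0D_{k+1}(f)$.

A function on a half ball with the weight $x_N^2$ can be viewed as a function on a ball of $\BBR^{N-1}\times\BBR^3$ which is radial in the last three variables. So the Sobolev--Poincar\'e inequality holds on $(B_k,m)$ with $p=2+4/N$. By \eqref{chi} it implies
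\begin{equation}\label{SP}
\Big(r_k^{-N-2}\int_{B_k}|f-M|^pdm\Big)^{1/p}\leq CD_k(f)^{1/2}
\end{equation}
both for $M=(S_k(f)/s_k)^{1/2}$ and for $M=s_k^{-1}\int f\sigma_k\,dm$. From \eqref{SP}, \eqref{hardy} and \eqref{Gam} respectively,
\begin{equation}\label{easy}
\int f\chi_k\,dm\leq Cr_k^2E_k(f)^{1/2},\qquad E_k(f)\leq Cr_k^{-N}q_0(f),\qquad\sum_kr_k^{-N}{\bf1}_{B_k}\leq C\Gg.
\end{equation}

The function $\gamma$ in the next statement will be $0$ except in Theorem \ref{t:abs}.

\begin{proposition}\label{p:mono}
Assume that $V$ is coercive. Let $\gamma\in\CF$ be locally Lipschitz with values in $[0,\pi/2]$, let $V_1\in L^\infty_{loc}(\Gw)$ satisfy $V_1\leq V\cos^2\gamma$, and let $(A,W)$ be a decomposition of $V_1$. Put
\[
i_k=\langle V_1,\chi_k\rangle,\qquad a_k=r_k^2+r_k^{-N}\int_{B_k}\big(|A|^2+\omega(W)+|\nabla\gamma|^2+r_k^{-2}\gamma^2\big)dm .
\]
Then $|i_k|\leq C(\sqrt{a_k}+a_k)$. Moreover, for a suitable $C$ we have $e^{-2i_k+Ca_k}\geq1/2$ and
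\begin{equation}\label{mono}
E_{k+1}(f)+\frac{c_0}4D_k(f)\leq e^{-2i_k+Ca_k}E_k(f)+2q_V(f,f\chi_k)
\end{equation}
for every Lipschitz function $f\geq0$ with compact support in $\Gw$.
\end{proposition}

\Proof The bound on $i_k$ follows from \eqref{pair} and \eqref{chi}. We drop the index $k$ where possible. The main step is to show that, for every $\delta>0$,
\begin{equation}\label{local}
\int\big(|\nabla f|^2+Vf^2\big)\chi\,dm\geq\frac\kappa4\int|\nabla f|^2\chi\,dm+iS-\delta D-C_\delta\,a\,(S+D).
\end{equation}
Let $M=(S/s_k)^{1/2}$. If $M^2+D=0$, then $f=0$ in $B_k$. Otherwise we may assume by homogeneity that $M^2+D=1$.

Take $R\geq2$. Let $\tau(s)=0$ for $s\leq R$ and $\tau(s)=\min\{\frac\pi2,\frac{\sqrt\kappa}2\ln\frac sR\}$ for $s>R$. The function $b(s)=s^2\cos^2\tau(s)$ is bounded and Lipschitz on $[0,\infty)$, with constants $C_R$, and $b(M)=M^2$. Put
\[
f_1=f\sin\tau(f),\qquad f_2=f\cos\tau(f)\sin\gamma,\qquad f_3=f\cos\tau(f)\cos\gamma .
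\]
Then $\sum f_j^2=f^2$ and
\begin{equation}\label{IMS}
\sum_{j=1}^3|\nabla f_j|^2=\big(1+f^2\tau'(f)^2\big)|\nabla f|^2+b(f)|\nabla\gamma|^2,\qquad f^2\tau'(f)^2\leq\frac\kappa4 .
\end{equation}
Hence
\begin{equation}\label{split}
\int\big(|\nabla f|^2+Vf^2\big)\chi\,dm\geq\sum_{j=1}^3\int\big(|\nabla f_j|^2+Vf_j^2\big)\chi\,dm-\frac\kappa4\int|\nabla f|^2\chi\,dm-C_Ra .
\end{equation}

For $j=1,2$, coercivity gives $\int Vf_j^2\chi\,dm\geq-(1-\kappa)q_0(f_j\sqrt\chi)$. By Young's inequality and \eqref{chi},
\begin{equation}\label{large}
\int\big(|\nabla f_j|^2+Vf_j^2\big)\chi\,dm\geq\frac\kappa2\int|\nabla f_j|^2\chi\,dm-Cr^{-N-2}\int_{B}f_j^2\,dm .
\end{equation}
We have $f_1=0$ where $f\leq R$, and $M\leq1$, so $f_1^2\leq CR^{2-p}|f-M|^p$. By \eqref{SP} and $D\leq1$, the error term in \eqref{large} is at most $CR^{2-p}D$ for $j=1$. We fix $R$ so that this is at most $\delta D/2$. For $j=2$ the error term is at most $C_Ra$, because $f_2^2\leq C_R\gamma^2$.

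For $j=3$ we use $V\cos^2\gamma\geq V_1$:
\[
\int Vf_3^2\chi\,dm\geq\int V_1b(f)\chi\,dm=M^2i+\langle V_1,h\rangle,\qquad h=(b(f)-b(M))\chi .
\]
By \eqref{chi} and \eqref{SP}, $\|h\|_\infty\leq C_Rr^{-N}$ and $q_0(h)\leq C_Rr^{-N}D$. So \eqref{pair} yields
\[
|\langle V_1,h\rangle|\leq C_R\big(\sqrt{aD}+a\big)\leq\frac\delta2D+C_\delta a .
\]
Also $|M^2-S|\,|i|\leq Cr^2(\sqrt a+a)\leq Ca$, since $r^2\leq a$. We insert these bounds in \eqref{split} and use $\sum|\nabla f_j|^2\geq|\nabla f|^2$. As $1\leq2(S+D)$, we obtain \eqref{local}.

Next, $q_0(f^2,\chi_k)=S_{k+1}-S_k$, and therefore
\begin{equation}\label{ident}
2q_V(f,f\chi_k)=S_{k+1}-S_k+\int\big(2|\nabla f|^2+(2V+\lambda)f^2\big)\chi_k\,dm .
\end{equation}
With $\delta=c_0/8$ in \eqref{local}, this gives
\[
E_{k+1}+\frac{c_0}4D_k\leq(1-2i_k+Ca_k)S_k+\Big(\frac12+Ca_k\Big)c_0D_k+2q_V(f,f\chi_k).
\]
Since $2|i_k|\leq\frac12+Ca_k$, both coefficients are at most $1-2i_k+C'a_k\leq e^{-2i_k+C'a_k}$ for a larger constant $C'$.\qeda

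\section{Good measures}

We first recall what is known for $0\leq P\in L^\infty_{loc}(\Gw)$. Let $K_P\leq K$ be the decreasing limit of the Poisson kernels of $-\Delta+\min\{P,k\}$, and let $Z_P^*=\{y:K_P(\cdot,y)\equiv0\}$. By \cite[Sections 2--4]{VY} and \cite[Theorem 3 and Section 3]{PW}, a weak solution for $P$ is unique and equals $\int K_P(\cdot,y)\,d\mu(y)$, a positive measure is good for $P$ if and only if it vanishes on $Z_P^*$, and $Z^*_P\subset Z_P$. A weak solution determines its boundary data, and the part of $\mu$ carried by $Z^*_P$ does not contribute to the integral. Hence a signed measure is good for $P$ if and only if $|\mu|(Z_P^*)=0$.

If $h\in L^1_\rho(\Gw)$, then $z=\BBG_P[h]$ satisfies
\begin{equation}\label{L1}
z\in L^1(\Gw),\qquad Pz\in L^1_\rho(\Gw),\qquad z+\BBG[Pz]=\BBG[h].
\end{equation}
For $h\geq0$ this follows from the corresponding identity in $\Gw_n$ by monotone convergence.

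\begin{lemma}\label{l:nec}
If $\mu$ is good for $V$, it is good for every $P\geq0$ such that $P/(1+|V|)$ is bounded. In particular it is good for $V_+$, and $|\mu|(Z^*_{|V|})=0$.
\end{lemma}

\Proof If $u$ is a weak solution for $V$, then $(P-V)u\in L^1_\rho$. By \eqref{L1}, $u-\BBG_P[(P-V)u]$ is a weak solution for $P$ with the same data.\qeda

In the next estimate the constant does not depend on the size of $P$.

\begin{proposition}\label{p:key}
Let $0\leq P\in L^\infty_{loc}(\Gw)$ and $\beta<1$ satisfy
\begin{equation}\label{H0}
\int V_-\varphi^2dx\leq\beta\int\big(|\nabla\varphi|^2+P\varphi^2\big)dx\qquad\forall\varphi\in C_c^\infty(\Gw).
\end{equation}
Put $Tf=g_P[V_-f]$ and $U=\sum_{j\geq0}T^jg_P[\lambda+V_-]$. Then
\begin{equation}\label{key}
\int(\lambda+V_-+V_-U)\,\Gg_y\,dm\leq Ce^{CI[V_-](y)}\qquad\forall y\in\prt\Gw .
\end{equation}
\end{proposition}

\Proof We may assume $I:=I[V_-](y)<\infty$. Let $\eta=(1-\beta)/2$. The potential $V'=P-(1+\eta)V_-$ is coercive, with $\kappa=\eta$. Let $f=g_{P-V_-,n}[\lambda+V_-]$. By \eqref{H0}, $f$ is the sum of the Neumann series which defines $U$, with $g_{P,n}$ in place of $g_P$. Thus $f\uparrow U$ as $n\to\infty$. Testing its equation with $f$ gives
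\[
\kappa q_0(f)+\eta\int V_-f^2dm\leq\int(\lambda+V_-)f\,dm .
\]
Since $\int V_-dm\leq CI$, we get
\begin{equation}\label{start}
E_0(f)+\int V_-f^2\,\Gg_0\,dm\leq C(1+I).
\end{equation}

Apply Proposition \ref{p:mono} to $V'$, with $\gamma=0$, $A=0$ and $V_1=W=-(1+\eta)V_-$. Put $b_k=r_k^2+r_k^{-N}\int_{B_k}V_-dm$. Then $a_k+|i_k|\leq Cb_k$, and $\sum b_k\leq C(1+I)$ by \eqref{easy}. By \eqref{easy} and Young's inequality,
\begin{align*}
2q_{V'}(f,f\chi_k)&=2\int(\lambda+V_-)f\chi_k\,dm-2\eta\int V_-f^2\chi_k\,dm\\
&\leq Cb_k(1+E_k)-\eta\int V_-f^2\chi_k\,dm .
\end{align*}
Therefore \eqref{mono} implies
\[
1+E_{k+1}+\eta\int V_-f^2\chi_k\,dm\leq e^{Cb_k}(1+E_k).
\]
We iterate, using \eqref{start} and $\Gg=\Gg_0+\sum\chi_k$, and find $\int V_-f^2\Gg\,dm\leq Ce^{CI}$. Letting $n\to\infty$ and using $U\leq1+U^2$, we obtain \eqref{key}.\qeda

Let $\CH$ be the completion of $C_c^\infty(\Gw)$ for the norm $\big(\int(|\nabla\varphi|^2+V_+\varphi^2)dx\big)^{1/2}$. Under \eqref{H} the form $\int(\nabla\varphi\cdot\nabla\psi+V\varphi\psi)dx$ is bounded on $\CH$ and coercive up to a compact perturbation. Its kernel is $\CN$.

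\begin{theorem}\label{t:main}
Assume \eqref{H}. There is $C_1=C_1(\Gw,\beta)$ with the following property. Let $\mathfrak M_V$ be the vector space of measures which are good for $V_+$ and satisfy \eqref{expint}. The elements of $\mathfrak M_V$ which are good for $V$ form a subspace of codimension at most $\dim\CN$. If $\Lambda=0$, every $\mu\in\mathfrak M_V$ is good, and there is a nonnegative solution when $\mu\geq0$.
\end{theorem}

\Proof By Hardy's inequality there is $\Gw'\Subset\Gw$ such that $\Lambda\int_{\Gw\setminus\Gw'}\varphi^2dx\leq\frac{1-\beta}2\int|\nabla\varphi|^2dx$. Put $P_0=2\Lambda{\bf1}_{\Gw'}$ and $P=V_++P_0$. Then \eqref{H0} holds with $(1+\beta)/2$ in place of $\beta$. Let $C_1$ be the corresponding constant in \eqref{key}.

Let $0\leq\mu\in\mathfrak M_V$. By Lemma \ref{l:nec} applied to $V_+$, $\mu$ is good for $P$. Call the solution $\rho v_0$, so that $0\leq v_0\leq C\int\Gg_y\,d\mu(y)$, and put $v=\sum_{j\geq0}T^jv_0$. The symmetry of $g_P$ and \eqref{key} give
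\[
\int(\lambda+V_-)v\,dm=\int(\lambda+V_-+V_-U)v_0\,dm\leq C\int_{\prt\Gw}e^{C_1I[V_-]}d\mu<\infty .
\]
Hence $u_1=\rho v$ satisfies $V_-u_1\in L^1_\rho$ and $u_1=\rho v_0+\BBG_P[V_-u_1]$. By \eqref{L1} it is a nonnegative weak solution for $V+P_0$ with data $\mu$. The positive and negative parts of an element of $\mathfrak M_V$ belong to $\mathfrak M_V$, so $\mu\mapsto u_1$ extends linearly to $\mathfrak M_V$. This ends the proof if $\Lambda=0$.

In general $P_0u_1$ is bounded, by interior regularity. Impose the conditions
\[
\int P_0u_1\varphi\,dx=0\qquad\forall\varphi\in\CN.
\]
By the Fredholm alternative there is a variational solution $z\in\CH$ of $-\Delta z+Vz=P_0u_1$. We may assume $\mu\neq0$. Then $\int V_-\rho^2dx<\infty$, and $V_-z\in L^1_\rho$ by the Cauchy--Schwarz inequality. Testing with $\BBG_{V_+}[h]\in\CH$, $h\in L^\infty$, shows that $z=\BBG_{V_+}[P_0u_1+V_-z]$. By \eqref{L1}, $u_1+z$ is a weak solution of \eqref{P}.\qeda

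\begin{corollary}\label{c:iff}
Assume \eqref{H} and $\CN=\{0\}$.\smallskip

\noindent(i) If $I[V_-]$ is bounded on $\prt\Gw$, then $V$ and $V_+$ have the same good measures. In particular all measures are good if $I[|V|]$ is bounded.\smallskip

\noindent(ii) If $\rho^2V$ is bounded, then $\delta_y$ is good if and only if $y\notin Z_{|V|}$. A positive measure is an increasing limit of good positive measures if and only if it vanishes on $Z_{|V|}$.
\end{corollary}

\Proof Part (i) combines Theorem \ref{t:main} and Lemma \ref{l:nec}. In (ii), Ancona's theorem \cite[Theorem 1.1]{An} gives $Z^*_{|V|}=Z_{|V|}$, so good measures vanish on this set by Lemma \ref{l:nec}. Conversely, the restriction of any measure to $\{I[|V|]\leq n\}$ is good by Theorem \ref{t:main}.\qeda

\Remark If $\rho^2V$ is bounded, Hardy's inequality shows that \eqref{H} with $\Lambda=0$ is equivalent to coercivity. So (ii) applies to all coercive potentials of this class.\medskip

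The condition $\beta<1$ cannot be replaced by positivity of the operator.

\begin{theorem}\label{t:sharp}
For every $y\in\prt\Gw$ there is a locally bounded $V\leq0$ such that $I[|V|]$ is continuous on $\prt\Gw$, $\int(|\nabla\varphi|^2+V\varphi^2)dx>0$ for all $\varphi\in W_0^{1,2}(\Gw)\setminus\{0\}$, and $\delta_y$ is not good.
\end{theorem}

\Proof Let $d_j=4^{-j}d_0$ with $d_0$ small. Let $O_j$ be the ball with centre $y-d_j{\bf n}_y$ and radius $\ep_j\leq d_j/4$, and let $\nu_j=d_j^{N-1}|O_j|^{-1}{\bf1}_{O_j}$. Put
\[
\phi_n=\sum_{j=0}^n\BBG[\nu_j],\qquad\phi=\lim_{n\to\infty}\phi_n,\qquad V=-\frac1\phi\sum_{j\geq1}\nu_j .
\]
The function $\phi$ is finite because $\sum d_j^N<\infty$, and $-\Delta\phi+V\phi=\nu_0$. Hence
\[
\int\big(|\nabla\varphi|^2+V\varphi^2\big)dx\geq\int\Big(\phi^2\Big|\nabla\frac\varphi\phi\Big|^2+\frac{\nu_0}\phi\varphi^2\Big)dx,
\]
first on $C_c^\infty(\Gw)$ and then on $W^{1,2}_0(\Gw)$. This gives the positivity. As $\ep_j\to0$, $\inf_{O_j}\BBG[\nu_j]\to\infty$. So we can choose $\ep_j$ such that $\int_{O_j}|V|dx\leq2^{-j}d_j^{N-2}$. Then $I[|V|{\bf1}_{O_j}]\leq C2^{-j}$ on $\prt\Gw$, and $I[|V|]$ is continuous.

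Suppose that $u$ is a weak solution with data $\delta_y$, and take $\zeta=\phi_n$ in \eqref{weak}. The right-hand side is $\sum_{j\leq n}\int K(x,y)\nu_j\,dx\geq cn$. The left-hand side is
\[
\int u\nu_0\,dx+\sum_{j=1}^n\int_{O_j}|V|u\,(\phi-\phi_n)\,dx-\sum_{j>n}\int_{O_j}|V|u\,\phi_n\,dx .
\]
The Green function is at most $C\rho(x)\rho(z)|x-z|^{-N}$, so $\BBG[\nu_i]\leq C\rho\min\{1,d_i/d_j\}^N$ in $O_j$ for $i\neq j$. Thus $\phi-\phi_n\leq C\rho$ in $O_j$ for $j\leq n$, and $\phi_n\leq C(n+1)\rho$ in $O_j$ for $j>n$. Since $Vu\in L^1_\rho$, the left-hand side is $o(n)$, a contradiction.\qeda

\section{The Poisson kernel}

From now on $V$ is coercive, and $F=g_V\lambda$. We say that {\it condition $(C_y)$ holds} if $\gamma$, $V_1$, $A$, $W$ can be chosen in Proposition \ref{p:mono} so that
\[
\CA:=\sum_ka_k<\infty\qquad\text{and}\qquad J_k:=\sum_{j<k}i_j\ \text{ has a finite limit }J .
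\]
This is the case at a point of convergence. Indeed, take $\gamma=0$, $V_1=V$ and an almost optimal decomposition. By \eqref{easy} and \eqref{pair},
\begin{equation}\label{conv}
\CA+|I_{t_0}(y)|\leq C(1+Q[V](y)),\qquad J_k=I_{t_k}(y)-I_{t_0}(y).
\end{equation}

\begin{proposition}\label{p:lim}
Assume $(C_y)$, and let $f=g_V\varphi$ with $0\leq\varphi\leq\lambda$. There is a number $f^*$ such that $0\leq f^*\leq Ce^{-J+C\CA}$ and
\begin{equation}\label{lim}
\int f\sigma_k\,dm\to f^*,\qquad D_k(f)+r_k^{-N-2}\int_{B_k}(f-f^*)^2dm\to0 .
\end{equation}
\end{proposition}

\Proof Apply \eqref{mono} to $g_{V,n}\varphi$ and let $n\to\infty$, using \eqref{gV}. The last term becomes $2\int\varphi f\chi_k\,dm\leq Cr_k^2(1+E_k)$. After increasing $C$,
\[
E_{k+1}+\frac{c_0}4D_k\leq e^{-2i_k+Ca_k}E_k+Cr_k^2 .
\]
So $X_k=E_k\exp\big(2J_k-C\sum_{j<k}a_j\big)$ satisfies $X_0\leq C$ and
\[
X_{k+1}+\frac{c_0}4e^{2J_{k+1}-C\CA}D_k\leq X_k+Cr_k^2e^{2J_{k+1}} .
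\]
Since $2|i_j|\leq|\ln\theta|+Ca_j$, the last term is at most $C\theta^ke^{C\CA}$, which is summable. Hence $X_k$ has a limit not exceeding $Ce^{C\CA}$, and $\sum D_k<\infty$. Thus $S_k$ converges to a limit $(f^*)^2$ with the stated bound, and \eqref{lim} follows from \eqref{SP}.\qeda

Let $\psi_j$ be a Lipschitz cut-off function, equal to $1$ in $B_{j+1}$ and to $0$ outside $B_j$, with $0\leq\psi_j\leq1$ and $|\nabla\psi_j|\leq C/r_j$.

\begin{proposition}\label{p:ker}
Assume $(C_y)$. The functions $v_k=g_V\sigma_k$ converge, locally uniformly and in $L^1(m)$, to a function $v\geq0$ such that $\rho v$ solves $-\Delta u+Vu=0$. With $\Theta=\exp\big(\sup_j(J_j-J)+C\CA\big)$,
\begin{equation}\label{vest}
q_0\big((1-\psi_j)v\big)\leq C\Theta^2r_j^{-N},\qquad\int_{B_j}v\,dm\leq C\Theta r_j^2 .
\end{equation}
If $\zeta$ is Lipschitz on $\overline\Gw$ and equals $1$ near $y$, then
\begin{equation}\label{green}
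\int(F\nabla v-v\nabla F)\cdot\nabla\zeta\,dm+\lambda\int v\zeta\,dm=F^* .
\end{equation}
\end{proposition}

\Proof Put $\Theta_k=\max_{j\leq k}e^{J_j-J_k+C\CA}$, so that $\Theta_k\to\Theta$. Let $j\leq k$, let $\varphi\geq0$ be bounded and vanish in $B_j$, and put $f=g_V\varphi$. Then \eqref{mono} holds for $f$ without its last term from the index $j$ on. By \eqref{easy} and \eqref{gV},
\[
\int\varphi v_k\,dm=\int f\sigma_k\,dm\leq E_k(f)^{1/2}\leq\Theta_kE_j(f)^{1/2}\leq C\Theta_kr_j^{-N/2}\|\rho\varphi\|_{L^2(m)} .
\]
By duality we get the first of the bounds
\begin{equation}\label{vk}
\int_{\Gw\setminus B_j}v_k^2\,dx\leq C\Theta_k^2r_j^{-N},\qquad\int v_k^2\,dx\leq Cr_k^{-N}.
\end{equation}
The second comes from \eqref{gV} and \eqref{hardy}. The Cauchy--Schwarz inequality on $B_k$ and on the sets $B_i\setminus B_{i+1}$, $j\leq i<k$, now gives $\int_{B_j}v_k\,dm\leq C\Theta_kr_j^2$. For $j<k$, test the equation of $g_{V,n}\sigma_k$ with $(1-\psi_j)^2g_{V,n}\sigma_k$, use coercivity and let $n\to\infty$. This yields
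\[
\kappa\,q_0\big((1-\psi_j)v_k\big)\leq\int|\nabla\psi_j|^2v_k^2\,dm\leq C\Theta_k^2r_j^{-N}.
\]

By Proposition \ref{p:lim}, $\int\varphi v_k\,dm$ converges for every bounded $\varphi$. On each compact subset of $\Gw$, $\rho v_k$ is a solution for large $k$. Interior estimates and the bounds above therefore give the convergence and \eqref{vest}.

Finally, test the equation of $g_{V,n}\sigma_k$ with $\zeta g_{V,n}\lambda$ and the equation of $g_{V,n}\lambda$ with $\zeta g_{V,n}\sigma_k$. Subtracting and letting $n\to\infty$, we find
\[
\int(F\nabla v_k-v_k\nabla F)\cdot\nabla\zeta\,dm+\lambda\int v_k\zeta\,dm=\int F\zeta\sigma_k\,dm .
\]
Away from $y$, $v_k$ and $\nabla v_k$ converge weakly in $L^2(m)$. So \eqref{green} follows.\qeda

We define the {\it Poisson kernel} of $-\Delta+V$ at $y$ by
\[
K_V(x,y)=|\nabla\rho(y)|\,\rho(x)\,v(x).
\]
By \eqref{green} with $\zeta=1$ and \eqref{Gam}, the quotient in \eqref{two} equals $F^*=F^*(y)$.

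\begin{theorem}\label{t:two}
Assume that $V$ is coercive and that $y$ is a point of convergence. Then \eqref{two} holds.
\end{theorem}

\Proof The upper bound follows from Proposition \ref{p:lim} and \eqref{conv}.

For the lower bound, note that $F$ is positive and belongs to $W^{2,s}_{loc}(\Gw)$ for all $s<\infty$. The function $w=\ln F$ satisfies
\begin{equation}\label{ric}
V-\rho^{-2}{\rm div}(\rho^2\nabla w)+\lambda w=H:=|\nabla w|^2+\lambda(e^{-w}-1+w).
\end{equation}
Testing with $\xi_\ep^2$ gives
\[
\int\big(|\nabla w|^2+\lambda e^{-w}\big)\xi_\ep^2\,dm=\int(V+\lambda)\xi_\ep^2\,dm+2\int\xi_\ep\nabla\xi_\ep\cdot\nabla w\,dm .
\]
The first term on the right is bounded as $\ep\to0$, by \eqref{pair}. Hence $|\nabla w|^2+e^{-w}\in L^1(m)$. Since also $e^w\in L^2(m)$, we have $w\in\CF$. We now test \eqref{ric} with $\Gg_k\xi_\ep$, let $\ep\to0$ and apply Jensen's inequality:
\[
\int H\Gg_k\,dm=I_{t_k}(y)+\int w\sigma_k\,dm\leq I_{t_k}(y)+s_k\ln\Big(\frac1{s_k}\int F\sigma_k\,dm\Big).
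\]
As $H\geq0$, it follows that $F^*>0$ and $\int H\Gg\,dm\leq I[V](y)+\ln F^*$.

By \eqref{ric}, $A=-\nabla w$ and $W=H-\lambda w$ form a decomposition of $V$, and $|A|^2\leq H$. At each point either $|W|\leq2H$ or $|W|\leq2\lambda|w|$. In the second case $\omega(W)\leq C\min\{|w|,w^2\}\leq CH$. Therefore $Q[V](y)\leq C\int H\Gg\,dm$, which proves the lower bound.\qeda

Integrals over $\prt\Gw$ which involve $Q[V]$ are understood below as upper integrals.

\begin{theorem}\label{t:nec}
Assume \eqref{H} with $\Lambda=0$. Let $\mu\geq0$ vanish on $Z_{|V|}$. If \eqref{P} has a nonnegative weak solution, then
\[
\int_{\prt\Gw}e^{-I[V]+cQ[V]}\,d\mu<\infty .
\]
\end{theorem}

\Proof We use the notation of Proposition \ref{p:key} with $P=V_+$. The potential $V$ is coercive, $F=\sum T^jg_P\lambda\leq U$, and $F=g_Ph$ with $h=\lambda+V_-F$.

Let $y\notin Z_{|V|}$ and $v^y=K_P(\cdot,y)/(\rho|\nabla\rho(y)|)$. By \eqref{L1} and the uniqueness of weak solutions for $P$,
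\[
v^y=\Gg-g_P[P\Gg],\qquad g_P\sigma_k=\Gg_k-g_P[P\Gg_k].
\]
Hence $g_P\sigma_k\to v^y$ almost everywhere, and $0\leq g_P\sigma_k\leq\Gg$. Since $h\Gg\in L^1(m)$ by \eqref{key},
\[
\int hv^y\,dm=\lim_{k\to\infty}\int F\sigma_k\,dm=F^*(y).
\]

Let $u\geq0$ be a weak solution. The proof of Lemma \ref{l:nec} shows that $u/\rho=v_0+T(u/\rho)$, where $v_0=\int v^y|\nabla\rho(y)|\,d\mu(y)$. Thus $u/\rho\geq\sum T^jv_0$, and
\[
\lambda\int u\rho\,dx\geq\int hv_0\,dm=\int_{\prt\Gw}F^*|\nabla\rho|\,d\mu .
\]
We conclude by Theorem \ref{t:two}.\qeda

\section{The boundary trace}

For an oscillating potential, $VK_V(\cdot,y)$ need not belong to $L^1_\rho(\Gw)$. We therefore identify the boundary values of $K_V$ by means of \eqref{green}, in which $V$ does not appear.

\begin{proposition}\label{p:trace}
Assume $(C_y)$ and $F^*>0$. Then $K_V(\cdot,y)$ is a positive solution with boundary trace $\delta_y$, and $\int_{\{\rho=\ep\}}K_V(x,y)\,dS\leq C\Theta$ for $0<\ep\leq\ep_0(\Gw)$.
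\end{proposition}

\Proof Positivity follows from $\lambda\int v\,dm=F^*$ and Harnack's inequality. Let $\pi_\ep$ be the measure $\rho v|\nabla\rho|\,dS$ on $\{\rho=\ep\}$. We must show that $\pi_\ep\to\delta_y$.

For $\varphi\in W_0^{1,2}(\Gw)$ and small $\ep$ one has $\int_{\{\rho=\ep\}}\varphi^2dS\leq C\ep\int|\nabla\varphi|^2dx$. Take $\varphi=\rho(1-\psi_{i+1})v$. By \eqref{vest} and the Cauchy--Schwarz inequality, $\pi_\ep(B_i\setminus B_{i+1})\leq C\Theta(\ep/r_i)^{1/2}$. The set $\Gw\setminus B_0$ is treated in the same way. Summing,
\begin{equation}\label{tail}
\pi_\ep(\Gw\setminus B_{j+1})\leq C\Theta(\ep/r_j)^{1/2}.
\end{equation}
Define $n$ by $r_{n+1}<\ep\leq r_n$. There is a fixed integer $l_0\geq1$ such that $B_{n+l_0}\subset\{\rho<\ep\}$. So \eqref{tail} bounds the total mass of $\pi_\ep$ by $C\Theta$.

Fix $l\geq1$, put $j=n-l$, and take $\zeta=\psi_j\min\{1,\ep/\rho\}$ in \eqref{green}. Its gradient is at most $C/\ep$ and vanishes outside $B_j\setminus B_{n+l_0}$. By \eqref{vest}, \eqref{hardy} and \eqref{lim},
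\[
\Big|\int\big((F-F^*)\nabla v-v\nabla F\big)\cdot\nabla\zeta\,dm\Big|\leq C_l\Theta\Big(D_j(F)+r_j^{-N-2}\int_{B_j}(F-F^*)^2dm\Big)^{1/2}\to0
\]
as $\ep\to0$. Also $\int v\zeta\,dm\leq C\Theta r_j^2\to0$. Since $F^*>0$, \eqref{green} shows that $\int\nabla v\cdot\nabla\zeta\,dm\to1$. On the other hand, an integration by parts in $\{\rho>\ep\}$ gives
\begin{align*}
\int\nabla v\cdot\nabla\zeta\,dm={}&\int_{\{\rho=\ep\}}\psi_j\,d\pi_\ep+\int\min\{1,\ep/\rho\}\,\nabla v\cdot\nabla\psi_j\,dm\\
&+\ep\int_{\{\rho>\ep\}}v\,\nabla\psi_j\cdot\nabla\rho\,dx-\lambda\int_{\{\rho>\ep\}}v\zeta\,dm .
\end{align*}
By \eqref{vest} and \eqref{hardy}, the two terms containing $\nabla\psi_j$ are at most $C\Theta\ep/r_j\leq C\Theta\theta^l$ in absolute value. Hence
\[
\limsup_{\ep\to0}\Big|\int_{\{\rho=\ep\}}\psi_j\,d\pi_\ep-1\Big|\leq C\Theta\theta^l,\qquad\int_{\{\rho=\ep\}}(1-\psi_j)\,d\pi_\ep\leq C\Theta\theta^{l/2},
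\]
the second bound being \eqref{tail}. The support of $\psi_j$ shrinks to $y$ as $\ep\to0$, and $l$ is arbitrary.\qeda

\begin{theorem}\label{t:meas}
Assume that $V$ is coercive. At every point of convergence $y$, $K_V(\cdot,y)$ has boundary trace $\delta_y$. Put $I^*(y)=\sup_{t>0}\big(I_t(y)-I[V](y)\big)$. If $\mu$ is concentrated on a Borel set of points of convergence and
\[
\int_{\prt\Gw}e^{I^*+CQ[V]}\,d|\mu|<\infty,
\]
then $u=\int K_V(\cdot,y)\,d\mu(y)$ solves $-\Delta u+Vu=0$ and has boundary trace $\mu$.
\end{theorem}

\Proof The first assertion follows from Theorem \ref{t:two} and Proposition \ref{p:trace}. The kernel $K_V$ is Borel, because $g_V\sigma_k$ depends continuously on $y$. By \eqref{conv}, $\Theta\leq Ce^{I^*+CQ[V]}$. By \eqref{vest} and Harnack's inequality, $K_V(\cdot,y)/\Theta$ is locally bounded in $\Gw$, uniformly in $y$. So $u$ is a solution. Its trace is $\mu$ by Proposition \ref{p:trace} and dominated convergence.\qeda

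\Remark Let $\alpha\geq1$ and
\[
V=\eta\,\rho^{-2}{\rm div}\big(\rho^2\cos(\rho^{-\alpha})\nabla\rho\big)=\eta\alpha\,\rho^{-\alpha-1}\sin(\rho^{-\alpha})|\nabla\rho|^2+O(\rho^{-1}).
\]
This potential has a decomposition with $W=0$ and $|A|\leq C\eta$. It is therefore coercive for small $\eta>0$. By \eqref{Gam} every boundary point is a point of convergence, and $Q[V]$ and $I^*$ are bounded. Thus every measure is the boundary trace of a solution, although $Z_{|V|}=\prt\Gw$.

\begin{corollary}\label{c:exact}
Let $V\leq0$ be coercive and let $\mu\geq0$. Problem \eqref{P} has a nonnegative weak solution if $\int e^{I[|V|]+CQ[V]}d\mu<\infty$, and only if $\int e^{I[|V|]+cQ[V]}d\mu<\infty$. In particular, if $I[\rho^2V^2]$ is bounded on $\prt\Gw$, such a solution exists if and only if
\[
\int_{\prt\Gw}\exp\Big(\frac1{|\nabla\rho(y)|}\int_\Gw K(x,y)|V(x)|\rho(x)\,dx\Big)d\mu(y)<\infty .
\]
\end{corollary}

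\Proof Here $I^*\leq I[|V|]$, so under the first condition Theorem \ref{t:meas} gives a nonnegative solution $u$ with trace $\mu$. It is superharmonic. By the Riesz decomposition, $Vu\in L^1_\rho$ and $u=\BBG[|V|u]+\BBK[\nu]$ for some measure $\nu$. The two terms have traces $0$ and $\nu$ (see \cite[Ch.~1]{MV}), so $\nu=\mu$ and $u$ is a weak solution. Conversely, a nonnegative weak solution dominates $\BBK[\mu]$. This forces $\mu(Z_{|V|})=0$, and Theorem \ref{t:nec} applies.\qeda

By Lemma \ref{l:nec}, $\delta_y$ can be good for $V$ only if it is good for $|V|$. Our last result says that this necessary condition is sufficient for solvability in the sense of traces.

\begin{theorem}\label{t:abs}
Assume that $V$ is coercive and that $\delta_y$ is good for $|V|$. Then $\delta_y$ is the boundary trace of a positive solution of $-\Delta u+Vu=0$.
\end{theorem}

\Proof Put $P=|V|$ and $z=g_P\lambda$. Then $0\leq z\leq1$, $z\leq F$, and $z+g_0[Pz]=1$ by \eqref{L1}. By hypothesis there is $v_0>0$ with $v_0+g_0[Pv_0]=\Gg$. Integrating this identity against $Pz\,dm$ and against $\lambda\,dm$, we get
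\[
\int Pz\,\Gg\,dm=\int Pv_0\,dm=1-\lambda\int v_0\,dm .
\]
Therefore
\begin{equation}\label{zstar}
\int z\sigma_k\,dm=s_k-\int Pz\,\Gg_k\,dm\longrightarrow z^*:=\lambda\int v_0\,dm>0 .
\end{equation}
For $z_n=g_{P,n}\lambda$, the computation which led to \eqref{ident} gives
\[
S_k(z_n)+2\int\big(|\nabla z_n|^2+Pz_n^2\big)\Gg_k\,dm\leq2\lambda\int z_n\Gg_k\,dm\leq2 .
\]
Hence $\int(|\nabla z|^2+Pz^2)\Gg\,dm\leq1$, and $\sum D_k(z)<\infty$ by \eqref{easy}.

Take
\[
\gamma=\frac\pi2\min\{1,(2-4z/z^*)_+\},\qquad A=0,\qquad V_1=W=V\cos^2\gamma .
\]
With constants depending on $z^*$, we have $|V_1|\leq CPz^2$ and $|\nabla\gamma|\leq C|\nabla z|$. For large $k$ the mean $M_k=s_k^{-1}\int z\sigma_k\,dm$ exceeds $z^*/2$, so $\gamma\leq C|z-M_k|$. Then $r_k^{-N-2}\int_{B_k}\gamma^2dm\leq CD_k(z)$ by \eqref{SP}. It follows that $\sum(a_k+|i_k|)<\infty$, so $(C_y)$ holds. By \eqref{zstar}, $F^*\geq z^*>0$, and Proposition \ref{p:trace} applies.\qeda

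\begin{thebibliography}{99}
\bibitem{An} A. Ancona, {\it Positive solutions of Schr\"odinger equations and fine regularity of boundary points}, Math. Z. {\bf 272} (2012), 405--427.
\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon, {\it Schr\"odinger Operators}, Springer, 1987.
\bibitem{FNV} M. Frazier, F. Nazarov, I. Verbitsky, {\it Global estimates for kernels of Neumann series and Green's functions}, J. London Math. Soc. {\bf 90} (2014), 903--918.
\bibitem{FV1} M. Frazier, I. Verbitsky, {\it Positive solutions to Schr\"odinger's equation and the exponential integrability of the balayage}, Ann. Inst. Fourier {\bf 67} (2017), 1393--1425.
\bibitem{FV2} M. Frazier, I. Verbitsky, {\it Positive solutions and harmonic measure for Schr\"odinger operators in uniform domains}, arXiv:2011.04083.
\bibitem{GH} A. Grigor'yan, W. Hansen, {\it Lower estimates for a perturbed Green function}, J. Anal. Math. {\bf 104} (2008), 25--58.
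\bibitem{GV} A. Grigor'yan, I. Verbitsky, {\it Pointwise estimates of solutions to semilinear elliptic equations and inequalities}, J. Anal. Math. {\bf 137} (2019), 559--601.
\bibitem{Ha} P. Hartman, {\it Ordinary Differential Equations}, Wiley, 1964.
\bibitem{JMV} B. Jaye, V. Maz'ya, I. Verbitsky, {\it Existence and regularity of positive solutions of elliptic equations of Schr\"odinger type}, J. Anal. Math. {\bf 118} (2012), 577--621.
\bibitem{MV} M. Marcus, L. V\'eron, {\it Nonlinear Second Order Elliptic Equations Involving Measures}, De Gruyter, 2014.
\bibitem{MzV} V. Maz'ya, I. Verbitsky, {\it The Schr\"odinger operator on the energy space: boundedness and compactness criteria}, Acta Math. {\bf 188} (2002), 263--302.
\bibitem{Mu} M. Murata, {\it Semismall perturbations in the Martin theory for elliptic equations}, Israel J. Math. {\bf 102} (1997), 29--60.
\bibitem{Pi} Y. Pinchover, {\it Criticality and ground states for second-order elliptic equations}, J. Differential Equations {\bf 80} (1989), 237--250.
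\bibitem{PW} A. C. Ponce, N. Wilmet, {\it The Hopf lemma for the Schr\"odinger operator}, Adv. Nonlinear Stud. {\bf 20} (2020), 459--475.
\bibitem{VY} L. V\'eron, C. Yarur, {\it Boundary value problems with measures for elliptic equations with singular potentials}, arXiv:1002.4978; with an appendix by A. Ancona, J. Funct. Anal. {\bf 262} (2012), 733--772.
\end{thebibliography}
\end{document}
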